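\documentclass[12pt]{amsart}

\usepackage{amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title[A logarithmic bound on distance]{A logarithmic bound on the distance \\ of a tunnel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K20, 57K30}
\keywords{Tunnel number, bridge number, curve complex, Reeb graph}

\begin{abstract}
We show that if a knot has $n$ bridges with respect to a genus $g$ Heegaard surface, then every system of $t \geq g$ tunnels for the knot has distance at most $2g+2+\log_2 n$. The best previous bound was $2g+2n$. The base of the logarithm cannot be increased. For tunnel number one knots in $S^3$ we find the optimal base, $1+\sqrt2$, and determine the largest distance of a tunnel of a $(1,n)$ knot to within two.
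\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed, connected, orientable 3-manifold $M$. The case to keep in mind is $M=S^3$. For $n\geq 1$, we call $K$ a $(g,n)$ knot if, after an isotopy, it meets each handlebody of some genus $g$ Heegaard splitting of $M$ in $n$ simultaneously boundary parallel arcs. A knot that lies in a genus $g$ Heegaard surface is $(g,1)$, so such knots will need no separate treatment.

A \textit{system of $t$ tunnels} for $K$ consists of $t\geq 1$ disjoint arcs with endpoints on $K$ whose union with $K$ is a graph with handlebody exterior. The boundary $\Sigma$ of this handlebody is a Heegaard surface of genus $t+1$ for the exterior of $K$, and every Heegaard surface for the exterior of genus at least two arises in this way. Write $d(\Sigma)$ for its distance in the sense of Hempel~\cite{hempel}. Our main result is the following:

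\begin{Thm}
\label{boundthm}
Let $\Sigma$ be induced by a system of $t$ tunnels for $K$. If $K$ is $(g,n)$ with $g\leq t$, then
\[ d(\Sigma)\leq 2g+2+\log_2 n. \]
\end{Thm}

Equivalently, $n\geq 2^{d(\Sigma)-2g-2}$. In $S^3$ the range $g\leq t$ is the whole range in which a bound is possible, since $K$ is always $(t+1,1)$, while Minsky, Moriah and Schleimer~\cite{mms} showed that $d(\Sigma)$ is unbounded for each $t$.

Johnson and Thompson~\cite{jt}, using work of Scharlemann and Tomova~\cite{st}, proved that $d(\Sigma)\leq 2t+2n$ for a $(t,n)$ knot in $S^3$ that does not lie in an unknotted genus $t$ surface. Kobayashi and Rieck~\cite{kr} and Tomova~\cite{tomova} removed the exception, and Tomova's theorem gives $d(\Sigma)\leq 2g+2n$ for all $g\leq t$. Theorem~\ref{boundthm} agrees with this bound when $n=1$ and is stronger for every $n\geq 2$.

As far as we know, exponential growth of $n$ was previously known only for $t=1$ and $g=0$. It follows there from the tunnel leveling theorem of Goda, Scharlemann and Thompson~\cite{gst}. Cho and McCullough~\cite{cm:depth} refined this to $n\geq 2P_{d(\Sigma)-1}$, which in that one case is sharper than our estimates. Here
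\[ P_0=0,\qquad P_1=1,\qquad P_{k+1}=2P_k+P_{k-1} \]
are the Pell numbers, which grow like $(1+\sqrt2)^k$. Johnson~\cite{johnson:bridge} asked whether tunnels can also be leveled with respect to a torus. Our argument does not use leveling.

The logarithm in Theorem~\ref{boundthm} is the correct order of growth. Let $\lambda_t$ be the solution greater than $2$ of
\[ (\lambda-2)(\lambda+\lambda^2+\dots+\lambda^t)=1. \]
Thus $\lambda_1=1+\sqrt2$ and $2<\lambda_t<2+2^{-t}$.

\begin{Thm}
\label{sharpthm}
For each $t\geq1$ there is a constant $A_t$ such that, for every $m\geq1$, some knot in $S^3$ of bridge number at most $A_t\lambda_t^m$ has a system of $t$ tunnels with $d(\Sigma)\geq m$.
\end{Thm}

A $(0,n)$ knot is $(g,n)$ for every $g$. So the term $\log_2 n$ in Theorem~\ref{boundthm} cannot be replaced by $c\log_2n$ for any $c<1$, even at the cost of an additive term depending on $g$ and $t$. We do not determine the best base for a fixed $t\geq2$, which lies between $2$ and $\lambda_t$, nor do we know whether the coefficient of $g$ is optimal. For $t=1$, the case that motivated~\cite{jt}, we do find the best base.

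\begin{Thm}
\label{pellthm}
Let $m\geq3$. If a $(1,n)$ knot has an unknotting tunnel with $d(\Sigma)\geq m$, then $n\geq P_{m-3}$. On the other hand, there is a $(1,P_{m-1})$ knot in $S^3$ that has an unknotting tunnel with $d(\Sigma)\geq m$.
\end{Thm}

\begin{Coro}
\label{maincoro}
If $k\geq2$ and $P_k\leq n<P_{k+1}$, then the largest distance of an unknotting tunnel of a $(1,n)$ knot in $S^3$ is $k+1$, $k+2$ or $k+3$.
\end{Coro}

The linear bounds charge one unit of distance to each saddle of a surface swept out by copies of $\Sigma$. We instead use the shape of the Reeb graph of that surface. Roughly, each unit of distance either uses up half a unit of genus or doubles the number of points in which the surface meets $K$.

We find the surface in Section~\ref{splitsect}, collect facts about the curve complex in Section~\ref{ccsect} and study the Reeb graph in Section~\ref{graphsect}. Theorem~\ref{boundthm} and the first half of Theorem~\ref{pellthm} are proved in Section~\ref{bndsect}. The remaining statements are proved in Section~\ref{exsect}.

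\section{Splitting Surfaces}
\label{splitsect}

Let $G$ be the union of $K$ and the $t$ tunnels, arranged to be a trivalent graph. Let $V$ be a regular neighborhood of $G$ and let $W$ be the complementary handlebody. We will often shrink $V$ and $W$ and write
\[ M=W\cup(\Sigma\times[0,1])\cup V, \]
where $\Sigma_s=\Sigma\times\{s\}$, $\partial W=\Sigma_0$ and $\partial V=\Sigma_1$.

\begin{Def}
A \textit{genus $g$ height function} on $M$ is a Morse function $h$ with distinct critical values whose critical points are, in increasing order, one minimum, $g$ points of index one, $g$ points of index two and one maximum.
\end{Def}

Every regular level of $h$ has genus at most $g$, and any function sufficiently $C^\infty$-close to $h$ is again a genus $g$ height function. We record a standard fact.

\begin{Lem}
\label{heightlem}
A knot is $(g,n)$ if and only if it can be isotoped so that some genus $g$ height function $h$ has no critical points on it and restricts to it as a Morse function with $n$ maxima.
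\end{Lem}

\begin{proof}
Given a bridge position, push the bridges into a collar of the Heegaard surface so that each has one critical point, and extend the collar coordinate to a height function.

Conversely, normalize $h$ so that $h^{-1}(0)$ is the genus $g$ Heegaard surface. By general position the knot misses the spines of the two handlebodies formed by gradient lines. Move each point $x$ of the knot along its gradient line to height $\epsilon h(x)$. This isotopes the knot into a collar of $h^{-1}(0)$ without changing the number of maxima. Raising the maxima and lowering the minima along generic vertical arcs gives a bridge position.
\end{proof}

The next lemma is a version of Johnson's dichotomy between spanning and splitting sweep-outs~\cite{johnson:stable}, which builds on Rubinstein and Scharlemann~\cite{rs}; see also Li~\cite{li:saddle}. We include a proof since we need to keep track of $K$.

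\begin{Lem}
\label{splitlem}
If $K$ is $(g,n)$ with $g\leq t$, then there are a decomposition of $M$ as above and a closed orientable surface $Q\subset M$ of genus at most $g$, meeting $K$ in at most $2n$ points, with the following properties.
\begin{enumerate}
\item $Q\cap W$ and $Q\cap V$ are unions of disks, and each essential disk of $Q\cap V$ is isotopic in $V$ to the meridian disk of an edge of $G$.
\item On $F=Q\cap(\Sigma\times[0,1])$, the projection to $[0,1]$ is a Morse function $f$ with distinct critical values, all in $(0,1)$.
\item For each regular value $s$ of $f$, some loop of $Q\cap\Sigma_s$ is essential in $\Sigma_s$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $h$ as in Lemma~\ref{heightlem}. Every level of $h$ meets $K$ in at most $2n$ points. Put the tunnels and a trivalent spine of $W$ in general position with respect to $h$, with no vertex a local extremum, and take $V$ and $W$ to be thin standard neighborhoods of the two graphs. Then (1) holds for every level of $h$ transverse to $\Sigma_0\cup\Sigma_1$.

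Let $h_s$ be the restriction of $h$ to $\Sigma_s$. We may assume that $h_0$ and $h_1$ are Morse with distinct critical values. After a small perturbation of $h$ supported in $\Sigma\times(0,1)$, the path $h_s$ is generic in the sense of Cerf~\cite{cerf}. In particular, each $h_s$ has only non-degenerate and birth-death critical points, and at most two of them lie on any level. Define
\begin{align*}
a(s)&=\sup\{r: h_s^{-1}(-\infty,r] \text{ is contained in a disk in } \Sigma_s\},\\
b(s)&=\inf\{r: h_s^{-1}[r,\infty) \text{ is contained in a disk in } \Sigma_s\}.
\end{align*}
Changing $h_s$ by at most $\epsilon$ changes $a(s)$ and $b(s)$ by at most $\epsilon$, so $a$ and $b$ are continuous. We claim that $a(s)<b(s')$ for all $s$ and $s'$.

First suppose that $b(s)\leq r\leq a(s)$. Choose $\epsilon>0$ so that $h_s$ has no critical value in $[r-\epsilon,r+\epsilon]$ except possibly $r$. The sets $\{h_s\leq r-\epsilon\}$ and $\{h_s\geq r+\epsilon\}$ each lie in a disk. Their boundary loops are therefore inessential, and some component $X$ of $h_s^{-1}[r-\epsilon,r+\epsilon]$ has genus $t+1$. As $X$ has non-empty boundary, $\chi(X)\leq-3$. But $X$ contains at most two critical points, so $\chi(X)\geq-2$, a contradiction.

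Next suppose that $s\neq s'$ and $b(s')\leq a(s)$. Add to $h$ a small positive multiple of a function equal to $1$ on $\Sigma_s$ and to $0$ on $\Sigma_{s'}$. This gives a genus $g$ height function for which $b(s')<a(s)$. Take a level $Q'$ of this function at a generic value strictly between the two. The part of $\Sigma_s$ on or below $Q'$ lies in a disk $D$, and the part of $\Sigma_{s'}$ on or above $Q'$ lies in a disk $D'$.

Let $Z$ be the product region between $\Sigma_s$ and $\Sigma_{s'}$. Cap off $Q'\cap Z$ with subdisks of $D$ and $D'$ to get a map of a closed oriented surface into $Z$. An arc in $Z$ from $\Sigma_s\setminus D$ to $\Sigma_{s'}\setminus D'$ runs from above $Q'$ to below it, so its intersection number with this surface is $\pm1$. Hence some component of the surface projects to $\Sigma$ with non-zero degree, and so has genus at least $t+1$. This is impossible because $Q'$ has genus at most $g\leq t$. The claim follows.

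Now return to the original $h$. By compactness we can choose $r$ with $\max a<r<\min b$ that is a regular value of $h$, $h_0$, $h_1$ and $h|_K$. Composing $h$ with a diffeomorphism close to the identity and supported in $\Sigma\times(0,1)$ preserves these inequalities and arranges (2) for $Q=h^{-1}(r)$. If all loops of $Q\cap\Sigma_s$ were inessential, they would lie in the interior of a single disk. Its complement would lie on one side of $Q$, giving $a(s)\geq r$ or $b(s)\leq r$. This proves (3).
\end{proof}

\section{The Curve Complex}
\label{ccsect}

By a \textit{curve} we mean an isotopy class of essential simple loops in $\Sigma$. The curves are the vertices of the \textit{curve complex} $C(\Sigma)$, in which two curves are adjacent if they have disjoint representatives. Write $d$ for the path metric, and for the minimum distance between two sets of curves.

\begin{Def}
Let $\bW$ be the set of curves that bound disks in $W$, and let $\bV$ be the set of curves that bound disks in $V\setminus K$. The \textit{distance} of $\Sigma$ is $d(\Sigma)=d(\bV,\bW)$. For a curve $x$, put $\delta(x)=d(x,\bW)$.
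\end{Def}

The meridians of the edges of $G$ are pairwise disjoint, and those of the tunnels belong to $\bV$. Thus all of them are within distance one of $\bV$.

We say that curves $x,y,z$, not necessarily distinct, \textit{bound a pair of pants} if they are the three boundary loops of a pair of pants embedded in $\Sigma$. In this case each is freely homotopic to a product of conjugates of the other two. Dehn's lemma then gives the following:

\begin{Lem}
\label{pantslem}
Let $H$ be $W$, $V$ or $V\setminus K$. If three curves bound a pair of pants and two of them bound disks in $H$, then so does the third.
\end{Lem}

In genus two the disks of $V$ can be described completely. The following lemma adapts to our purposes the Farey-type recursion that Cho and McCullough~\cite{cm:depth} use for bridge numbers.

\begin{Lem}
\label{normlem}
Suppose $t=1$ and let $\tau$ be the meridian of the tunnel. To each curve $x$ bounding a disk in $V$ one can assign an integer $|x|\geq0$ so that
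\begin{enumerate}
\item $|\tau|=0$, and $|x|=1$ for the meridians of the other two edges of $G$;
\item $|x|\leq|y|+|z|$ whenever $x,y,z$ bound a pair of pants;
\item $|x|\geq2P_{k-1}$ whenever $d(x,\tau)=k\geq1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mathcal D$ be the two-dimensional subcomplex of the curve complex whose simplices are sets of disjoint non-separating curves bounding disks in $V$. Every simplex lies in a triangle. Moreover, the incidence graph of edges and triangles is a tree, and the link of each vertex is connected (\cite{mccullough}; see \cite[Section 4]{cm:tree}). The edges and triangles containing a given vertex therefore form a subtree. It follows that $\mathcal D$ can be built from any one triangle by successively attaching triangles, each along an existing edge and each with a new third vertex.

Start with the triangle formed by the three meridians of $G$, with the values given in (1). When a new vertex $z$ is attached along an edge $xy$, put $|z|=|x|+|y|$. In each triangle one value is the sum of the other two, so (2) holds for triangles of $\mathcal D$.

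Write $\rho(x)=d(x,\tau)$. We show by induction that every vertex $x$ and every edge $xy$ of $\mathcal D$ satisfy
\[ |x|\geq P_{\rho(x)},\qquad |x|+|y|\geq P_{\min\{\rho(x),\rho(y)\}+1}. \]
This is true in the first triangle. Suppose $z$ is attached along $xy$, with $k=\rho(x)\leq\rho(y)$. Then $\rho(z)\leq k+1$ and $|z|=|x|+|y|\geq P_{k+1}$. This gives the inequalities for $z$ and $xz$, and also for $yz$ if $\rho(y)=k$. If $\rho(y)=k+1$, then
\[ |y|+|z|=2|y|+|x|\geq2P_{k+1}+P_k=P_{k+2}, \]
completing the induction. Since $P_k\geq2P_{k-1}$, property (3) holds for non-separating curves.

A separating curve $x$ that bounds a disk cuts $V$ into two solid tori, with meridians $y$ and $y'$. Put $|x|=2\min\{|y|,|y'|\}$. Both $\rho(y)$ and $\rho(y')$ are at least $\rho(x)-1$, so (3) holds for $x$. Finally, in a genus two surface the boundary of an essential pair of pants consists either of three distinct non-separating curves, or of a separating curve $x$ and two copies of a non-separating curve. If all of these bound disks in $V$, the second case gives the triple $x,y,y$ or $x,y',y'$, and (2) is immediate.
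\end{proof}

The rest of this section is needed only for the examples. A \textit{cut system} $\bC$ is a set of $t+1$ disjoint curves such that the complement $Y$ of an open regular neighborhood of their union is a sphere with $2t+2$ holes. Every curve not in $\bC$ has a non-empty subsurface projection to the curve complex $C(Y)$. We use two results of Masur and Minsky~\cite{mm1,mm2}: the projections of two disjoint curves not in $\bC$ together have diameter at most a universal constant $\kappa$, and a pseudo-Anosov map of $Y$ has unbounded orbits in $C(Y)$.

We also use a theorem of Li~\cite[Theorem 1]{li:images}, found independently by Masur and Schleimer~\cite{ms}. The special case we need is the following. (The general statement has an exception for $I$-bundles, in which $Y$ has at most two boundary components.)

\begin{Thm}[Li, Masur and Schleimer]
\label{lithm}
Let $\mathbf H$ be the set of curves that bound disks in a handlebody or compression body with positive boundary $\Sigma$. If $d(\bC,\mathbf H)\geq2$, then the projection of $\mathbf H$ to $C(Y)$ is bounded.
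\end{Thm}

The next lemma is a familiar way of producing large distances; compare~\cite{ijk,qzg}.

\begin{Lem}
\label{twistlem}
Let $\mathbf A$ and $\mathbf B$ be non-empty sets of curves that contain no element of $\bC$ and have bounded projections to $C(Y)$. Then there is a diffeomorphism $\phi$ of $\Sigma$, supported in $Y$, such that
\[ d(\phi(\mathbf A),\mathbf B)\geq d(\mathbf A,\bC)+d(\bC,\mathbf B). \]
\end{Lem}

\begin{proof}
Call the right hand side $L$. Take $\phi$ to be a power of a pseudo-Anosov map of $Y$ for which the projections of $\phi(\mathbf A)$ and $\mathbf B$ are more than $\kappa L$ apart. A path from $\phi(\mathbf A)$ to $\mathbf B$ that avoids $\bC$ then has length more than $L$. A path that meets $\bC$ has length at least $L$, because $\phi$ fixes each curve of $\bC$.
\end{proof}

\section{Labeled Graphs}
\label{graphsect}

Throughout this section $K$ is $(g,n)$ with $g\leq t$. We encode the surface of Lemma~\ref{splitlem} by the essential part of its Reeb graph. Ido~\cite{ido} has used Reeb graphs in a similar way to estimate the distance of Heegaard splittings of closed manifolds. We allow a graph to have circle components, each counted as one edge, and we write $b_1$ for the first Betti number.

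\begin{Lem}
\label{graphlem}
There is a finite graph $\Gamma$ with $b_1(\Gamma)\leq g$ and all vertices of valence one or three, whose edges are labeled by curves so that the following hold.
\begin{enumerate}
\item The three labels at each trivalent vertex bound a pair of pants.
\item Each leaf is either \emph{upper} or \emph{lower}, and both kinds occur. The label at a lower leaf is in $\bW$. The label at an upper leaf is the meridian of an edge of $G$. For at most $2n$ upper leaves, which we call \emph{marked}, this edge lies in $K$.
\item The set of all labels spans a connected subgraph of $C(\Sigma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $Q$, $F$ and $f$ from Lemma~\ref{splitlem}. The Reeb graph of $f$ is obtained from $F$ by collapsing each component of each level set to a point. The edges outside a spanning forest give disjoint loops in $F$ whose removal does not increase the number of components. So this graph has $b_1\leq g$. Each edge is a family of loops that project to isotopic loops in $\Sigma$. Keep only the closed edges for which these loops are essential, and label them with the corresponding curves.

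The loops near a local extremum of $f$ are inessential. At a saddle, the singular component of $Q\cap\Sigma_s$ is a figure eight. Its regular neighborhood in $\Sigma_s$ is a pair of pants, whose boundary loops are isotopic to the loops of the three incident edges. If two of these are inessential, so is the third. If exactly one is inessential, the other two are isotopic. Thus the remaining graph has leaves only at $f=0$ and $f=1$, and the two labels at a vertex of valence two agree. Erase the vertices of valence two and call the result $\Gamma$. Property (1) holds.

Call a leaf lower if it lies at $f=0$ and upper if it lies at $f=1$. Both kinds occur by Lemma~\ref{splitlem}(3), and the labels are as claimed by Lemma~\ref{splitlem}(1). A disk of $Q\cap V$ isotopic to the meridian disk of an edge of $K$ has intersection number $\pm1$ with $K$. So there are at most $2n$ marked leaves.

By Lemma~\ref{splitlem}(3), the images under $f$ of the closed edges of $\Gamma$ are finitely many closed intervals covering $[0,1]$. If two of these intervals share a value $s$, then the two labels have disjoint representatives in $\Sigma_s$. At a saddle value this is because the other level loops miss the pair of pants around the figure eight. Since $[0,1]$ is connected, (3) follows.
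\end{proof}

For an edge $e$ with label $x$, write $\delta(e)=\delta(x)$. The values of $\delta$ on the three edges at a vertex differ pairwise by at most one. By Lemma~\ref{pantslem}, if two of them are zero, so is the third. By (2) and (3), the values of $\delta$ on $\Gamma$ are consecutive integers starting at $0$.

\begin{Def}
Direct an edge $e$ of $\Gamma$ and remove a point from its interior. Suppose this separates the component containing $e$, that the piece into which $e$ points is a tree, and that every leaf of $\Gamma$ in this piece is an upper leaf. Then we call the piece a \textit{branch} and $e$ its \textit{root}.
\end{Def}

An edge ending at an upper leaf is a root. In any other branch, the root ends at a trivalent vertex where the roots of two smaller branches begin.

If two of the three edges at a vertex are roots, then so is the third. Indeed, if one of the two points toward the vertex, then both other edges lie in its branch. If both point away, then the third edge, directed toward the vertex, is the root of a branch containing their two branches.

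\begin{Lem}
\label{rootlem}
If $g\geq1$, then $\Gamma$ has a branch whose root $e$ satisfies $\delta(e)\leq2g$. If $g=0$, then $\Gamma$ has a branch with at most $n$ marked leaves whose root satisfies $\delta(e)\leq1$.
\end{Lem}

\begin{proof}
Let $g\geq1$ and suppose that every root has $\delta>2g$. Since there is an upper leaf, each of the values $1,\dots,2g$ occurs on $\Gamma$. Form $\Gamma'$ by deleting from $\Gamma$ all roots and all edges with $\delta=0$, together with any vertices left isolated. Every edge with $1\leq\delta\leq2g$ survives, and every leaf of $\Gamma$ disappears. No vertex meets deleted edges of both kinds, since their values differ by more than one. If two of the three edge ends at a vertex are deleted, they are therefore of the same kind, and the third is deleted as well. So $\Gamma'$ has no vertex of valence one.

Let $\Lambda$ be a component of $\Gamma'$. Its vertices have valence two or three, so exactly $2b_1(\Lambda)-2$ of them are trivalent. The values of $\delta$ on $\Lambda$ are consecutive. If $k$ and $k+1$ both occur, with $1\leq k<2g$, then edges with these two values meet at some vertex of $\Lambda$. The third edge of $\Gamma$ at that vertex has value $k$ or $k+1$, so it also lies in $\Lambda$. Different $k$ give different trivalent vertices. Hence at most $2b_1(\Lambda)-1$ of the values $1,\dots,2g$ occur on $\Lambda$. Summing over the components, of which there is at least one, gives
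\[ 2g\leq 2b_1(\Gamma')-1\leq2g-1, \]
a contradiction.

Now let $g=0$, so that $\Gamma$ is a forest. If some upper leaf has $\delta\leq1$, take the branch containing only that leaf. Otherwise some edge has $\delta=1$. Let $\Lambda$ be the component containing it of the union of the closed edges with $\delta\geq1$. The tree $\Lambda$ contains no lower leaf. At a trivalent vertex of $\Gamma$ in $\Lambda$, either all three edges lie in $\Lambda$, or exactly two do and both have $\delta=1$.

Choose edges $e$ and $e'$ of $\Lambda$ with $\delta=1$ that are as far apart as possible, and direct them away from each other. (If $e=e'$, use its two directions.) There is no further edge with $\delta=1$ beyond either of them, so no edge of $\Gamma$ is missing at any vertex beyond them. Thus $e$ and $e'$ are the roots of two branches with no leaf in common. One of these has at most $n$ marked leaves.
\end{proof}

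\begin{Lem}
\label{branchlem}
Suppose a branch has $p$ marked leaves and its root has label $x$.
\begin{enumerate}
\item If $p=0$, then $x\in\bV$. If $p\geq1$, then $d(x,\bV)\leq1+\log_2p$.
\item If $t=1$, then $x$ bounds a disk in $V$ and $|x|\leq p$.
\end{enumerate}
\end{Lem}

\begin{proof}
We induct on the size of the branch. If the root ends at a leaf, then $x$ is the meridian of an edge of $G$ and both statements hold. Otherwise there are two smaller branches, whose roots have labels $x_1,x_2$ and which have $p_1\leq p_2$ marked leaves. Here $p=p_1+p_2$, and $x,x_1,x_2$ bound a pair of pants.

If $p_2=0$, then $x\in\bV$ by Lemma~\ref{pantslem}. If $p_1=0<p_2$, then $x_1\in\bV$ and so $d(x,\bV)\leq1$. If $p_1\geq1$, then
\[ d(x,\bV)\leq1+d(x_1,\bV)\leq2+\log_2p_1\leq1+\log_2p. \]
This proves (1). Statement (2) follows from Lemma~\ref{pantslem} and the inequality $|x|\leq|x_1|+|x_2|$.
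\end{proof}

\section{Bounding Distance}
\label{bndsect}

\begin{proof}[Proof of Theorem~\ref{boundthm}]
Take the branch given by Lemma~\ref{rootlem} and let $x$ be the label of its root. If $g\geq1$, the branch has at most $2n$ marked leaves, so Lemma~\ref{branchlem} gives
\[ d(\Sigma)\leq\delta(x)+d(x,\bV)\leq2g+1+\log_2(2n)=2g+2+\log_2n. \]
If $g=0$, the branch has at most $n$ marked leaves and $\delta(x)\leq1$. Then $d(\Sigma)\leq1+(1+\log_2n)$, as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{pellthm}]
Here $g=t=1$. By Lemma~\ref{rootlem} there is a branch whose root has a label $x$ with $\delta(x)\leq2$. The meridian $\tau$ of the tunnel lies in $\bV$, so $d(x,\tau)\geq m-2\geq1$. Lemmas~\ref{branchlem} and~\ref{normlem} now give
\[ 2n\geq|x|\geq2P_{m-3}. \qedhere \]
\end{proof}

These proofs used the bridge position only to know that each level of $h$ meets $K$ in at most $2n$ points. So they also show that the trunk of a knot in $S^3$, the minimum over all Morse positions of the largest number of points on a level sphere, is at least $2^{d(\Sigma)-1}$.

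\section{Realizing Distance}
\label{exsect}

We construct the examples by repeatedly sliding the edges of a spine of $V$ over one another. In genus two such a slide is the cabling operation of Cho and McCullough~\cite{cm:tree}, and our count of maxima is modeled on~\cite{cm:depth}.

Fix a height function $h$ on $S^3$, and coordinates near its minimum in which $h$ is an increasing function of the radius. A \textit{rose} is a wedge $R$ of $t+1$ circles $e_1,\dots,e_{t+1}$, called \textit{petals}, whose exterior is a handlebody. We require that the wedge point be the minimum of $h$, that $R$ meet a small round ball $B$ about this point in radial arcs, and that $R$ miss the other critical points of $h$. We also require $h$ to be Morse on each petal. The \textit{weight} $w_i$ is the number of maxima of $h$ on $e_i$.

Let $V$ be the union of $B$ and a thin tube around each petal, let $W$ be its complement, and let $\Sigma=\partial V$. The meridians $c_i$ of the tubes form a cut system $\bC$, with $Y=\Sigma\cap\partial B$. Put
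\[ \delta(R)=d(\bC,\bW)=\min_i\delta(c_i). \]
A diffeomorphism $\phi$ of $\Sigma$ supported in $Y$ extends to a homeomorphism $\Phi$ of $V$, by the identity on the tubes and by coning on $B$. The point of the construction is that $\Phi$ preserves $h$, however complicated $\phi$ is.

\begin{Lem}
\label{slidelem}
Suppose $\delta(R)\geq2$ and $i\neq j$. There is another rose that is a spine of $V$ and differs from $R$, in its weights and meridians, only as follows: $w_j$ is replaced by $w_j+w_i$, and $c_i$ is replaced by a curve $z$ with $\delta(z)\geq\delta(R)+1$.
\end{Lem}

\begin{proof}
Let $\alpha$ be an arc in $Y$ from a foot of the $j$th tube to a foot of the $i$th tube. Slide the corresponding end of $e_j$ along $\alpha$ and then over $e_i$. The new petal follows $e_j$, runs just inside $B$ below $\alpha$ with a single minimum, and then follows a parallel copy of $e_i$ back to the wedge point. Its weight is $w_j+w_i$. After shrinking $B$ and the tubes we again have a rose. Its meridians are the $c_k$ with $k\neq i$, together with the curve $z\subset Y$ that encloses $\alpha$ and the two feet, which is now the meridian of $e_i$.

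Replacing $\alpha$ by $\phi(\alpha)$ replaces $z$ by $\phi(z)$ and has no effect on the weights. By Theorem~\ref{lithm}, the projection of $\bW$ to $C(Y)$ is bounded. Since $z\notin\bC$, Lemma~\ref{twistlem} with $\mathbf A=\{z\}$ and $\mathbf B=\bW$ gives a $\phi$ with $\delta(\phi(z))\geq1+\delta(R)$.
\end{proof}

We call this operation \textit{sliding $e_j$ over $e_i$}. It does not decrease $\delta(R)$. A \textit{round} consists of sliding $e_{t+1}$ over $e_1$, then sliding $e_1$ over each of $e_2,\dots,e_{t+1}$ in turn, and finally renumbering the petals cyclically so that $e_1$ comes last. Every meridian is replaced once, so a round increases $\delta(R)$ by at least one. Its effect on the weights is the linear map
\begin{equation}
\label{roundeq}
(w_1,\dots,w_{t+1})\longmapsto(w_2,\dots,w_t,\ w_{t+1}+w_1,\ S+w_1),
\end{equation}
where $S=w_1+\dots+w_{t+1}$. For $t=1$ this reads $(w_1,w_2)\mapsto(w_1+w_2,\,2w_1+w_2)$.

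\begin{proof}[Proof of Theorem~\ref{sharpthm}]
Take $h$ of genus zero. By \cite[Theorem 3.1]{mms}, there is a knot $K_*\subset S^3$ with a system of $t$ tunnels of distance at least three. Let $V_*$, $W_*$, $\bV_*$ and $\bW_*$ be the associated handlebodies and sets of curves. We use this one example twice.

First, the meridians of the tunnels and a meridian of $K_*$ form a cut system within distance one of $\bV_*$, and hence at distance at least two from $\bW_*$. The spine of $V_*$ dual to this system can be isotoped to be a rose with $\delta\geq2$. Apply $m$ rounds to get a rose $R$ with $\delta(R)\geq m+2$. With $\lambda=\lambda_t$, the positive vector
\[ (1,\lambda,\dots,\lambda^{t-1},\lambda^t-1) \]
is an eigenvector of (\ref{roundeq}) with eigenvalue $\lambda$. Indeed, its entries have sum $S=\lambda+\dots+\lambda^t$, and $S+1=(\lambda-1)S=\lambda^{t+1}-\lambda$. The matrix of (\ref{roundeq}) is non-negative, so every weight of $R$ is at most $A\lambda_t^m$ for a constant $A$ independent of $m$.

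Second, the Heegaard splitting $V_*\cup W_*$ of $S^3$ is standard~\cite{waldhausen}. So there is a cut system $\bC_*$ of curves bounding disks in $V_*$, each of which is disjoint from a curve of $\bW_*$. It follows that $d(\bC_*,\bV_*)\geq2$. View $V_*$ as a ball with one-handles whose meridians are the curves of $\bC_*$. Position $K_*$ so that it runs through the handles in $q$ arcs parallel to their cores, misses the center of the ball, and has $q'$ critical points for the radius function in the ball. The numbers $q$ and $q'$ do not depend on $m$.

Map $V_*$ homeomorphically onto the neighborhood $V$ of $R$, taking the handles to the tubes as products and the ball to $B$ by coning. The image $J$ of $K_*$ has at most $qA\lambda_t^m+q'$ maxima. The set $\bV_J$ of curves bounding disks in $V\setminus J$ satisfies $d(\bV_J,\bC)\geq2$. By Theorem~\ref{lithm}, both $\bV_J$ and $\bW$ have bounded projections to $C(Y)$. Lemma~\ref{twistlem} then gives a $\phi$ with $d(\phi(\bV_J),\bW)\geq m$.

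Let $K=\Phi(J)$. The pair $(V,K)$ is homeomorphic to $(V_*,K_*)$, so $\Sigma$ is induced by a system of $t$ tunnels for $K$. Its set $\bV$ is $\phi(\bV_J)$, so $d(\Sigma)\geq m$. Since $K$ has the same number of maxima as $J$, we may take $A_t=qA+q'$.
\end{proof}

\begin{proof}[Proof of the existence statement in Theorem~\ref{pellthm}]
Take $t=1$ and $h$ of genus one. On a level Heegaard torus, draw loops of slopes $(3,2)$ and $(4,3)$ that meet in a single point. Their union cuts the torus into a disk, so its exterior consists of two solid tori joined by a one-handle, and is a handlebody. Tilt the loops so that each has its minimum at the common point and has a single maximum. Then pull this point down a gradient line to the minimum of $h$. The result is a rose with weights $(1,1)$.

Each petal is an unknotting tunnel for the other, which is a non-trivial torus knot. The meridian of an unknotting tunnel has $\delta\leq1$ only when the knot is trivial \cite[Section 4]{johnson:bridge}. So this rose has $\delta\geq2$. By (\ref{roundeq}) and induction, after $k$ rounds the weights are $(P_{k+1},P_{k+1}+P_k)$ and $\delta\geq k+2$. Taking $k=m-3$ gives a rose $R$ with
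\[ \delta(R)\geq m-1,\qquad w_1+w_2=2P_{m-2}+P_{m-3}=P_{m-1}. \]

Keep $V$, $\bC$ and $Y$ for this rose. Slide $e_2$ over $e_1$ along any arc in $Y$, and let $J$ be the new petal, pushed slightly off the minimum of $h$. This knot has $P_{m-1}$ maxima and runs once through each tube. The other petal is an unknotting tunnel for $J$, whose meridian $z$ lies in $Y$ and is not in $\bC$.

Let $\bV_J$ be the set of curves bounding disks in $V\setminus J$. It contains neither curve of $\bC$, since each of these bounds a disk meeting $J$ once. Every curve of $\bV_J$ can be made disjoint from $z$ \cite[proof of Lemma 11]{johnson:bridge}, so $\bV_J$ has bounded projection to $C(Y)$. So does $\bW$, by Theorem~\ref{lithm}. Lemma~\ref{twistlem} gives a $\phi$ with
\[ d(\phi(\bV_J),\bW)\geq1+(m-1)=m. \]
Thus $\Phi(J)$ has an unknotting tunnel with $d(\Sigma)\geq m$. It has $P_{m-1}$ maxima, so it is $(1,P_{m-1})$ by Lemma~\ref{heightlem}.
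\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincoro}]
Theorem~\ref{pellthm} with $m=k+1$ gives a $(1,P_k)$ knot with a tunnel of distance at least $k+1$, and this knot is $(1,n)$ because $n\geq P_k$. If a $(1,n)$ knot had a tunnel of distance at least $k+4$, the same theorem would give $n\geq P_{k+1}$.
\end{proof}

\end{document}
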